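\documentclass[a4paper]{article}

\usepackage[centertags]{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{plain}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem{Pro}[Def]{Proposition}
\newtheorem{Teo}[Def]{Theorem}

\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\M}{\mathfrak m}
\newcommand{\cc}{\mathfrak c}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{{\cal O}}

\begin{document}

\title{The Hilbert function of general planar schemes\\ of multiplicity two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In every characteristic other than 2, we list the zero-dimensional schemes of multiplicity at most two whose general embedding in the plane fails to have maximal rank. In characteristic 2 there are infinitely many, and we compute the Hilbert function of every general 2-curvilinear scheme.
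\end{abstract}

\section{Introduction}

A zero-dimensional subscheme of the projective plane has \emph{maximal rank} if, in each degree, it either imposes independent conditions on curves or lies on no curve at all. General unions of double points have this property unless there are two or five of them \cite{Hir85}, and general curvilinear schemes always have it \cite{CM98}. Unions of node and cusp schemes were treated by Barkats \cite{Bar98}, and tacnode schemes by Ro\'e \cite{Roe01}.

In \cite{Roe05} Ro\'e introduced a class that contains all these examples: the \emph{2-curvilinear} schemes, which lie on the double of a smooth curve. Let $N$ be the length of such a scheme and $\ell$ its largest contact with such a curve, so that $\ell\le N\le 2\ell$. His main theorem says that, in any characteristic, a general member of the isomorphism class has maximal rank if
\begin{equation}\label{roe}
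N\le 2\ell-1-3\sqrt{N-\ell}.
\end{equation}
He used it to settle the case of singularity schemes of type $A$, and later proved maximal rank for those of types $A$, $D$, $E$ in degrees above 28 \cite{Roe14}.

Inequality \eqref{roe} leaves out, for instance, all unions of \emph{2-squares}, the schemes with ideal $(x^2,y^2)$. Over $\mathbb C$ these were recently shown to have maximal rank by Canino, Catalisano, Gimigliano, Id\`a and Oneto \cite{CCGIO}, and Ballico and Canino \cite{BC} dealt with all schemes whose components have length at most 4. In this paper we remove hypothesis \eqref{roe} and find all the exceptions, in every degree and every characteristic. If the characteristic is not 2, we remove the hypothesis of 2-curvilinearity too.

\medskip

Let $k$ be an algebraically closed field of characteristic $p\ge0$. A finite $k$-scheme $Z=\Spec A$ has \emph{multiplicity at most two} if each of its local rings has the form $k[[x,y]]/I$ with $I\not\subset(x,y)^3$. It is 2-curvilinear if the coordinates can be chosen so that $y^2\in I$. For $a\ge b\ge0$ we denote by $Z_{a,b}$ the scheme with ideal $(x^a,x^by,y^2)$. Thus $Z_{2,1}$ is a double point, $Z_{2r,r}$ a tacnode scheme and $Z_{2,2}$ a 2-square.

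The embeddings of $Z$ in $\P^2$ form an irreducible variety. We write $h^i(Z,d)$ for the value of $h^i(\mathcal I_Z(d))$ at a general embedding, so that
$$h^0(Z,d)-h^1(Z,d)=n_d-N,\qquad n_d=\binom{d+2}2,\quad N=\dim_kA.$$
We call $Z$ \emph{special in degree $d$} if both $h^0(Z,d)$ and $h^1(Z,d)$ are positive.

Two invariants will be needed. The \emph{type} of $Z$ is the pair $(a,b)$, where $a$ is the dimension of the subalgebra $k[x]$ generated by a general $x\in A$, and $b=N-a$. It is additive over components. If $p>0$, we let $\nu$ be the dimension of the subalgebra $\{g^p\mid g\in A\}$.

\begin{Teo}\label{main}
Assume $p\ne2$. A scheme $Z$ of multiplicity at most two is special in degree $d$ if and only if one of the following holds.
\begin{enumerate}
\item $Z$ is a disjoint union of schemes $Z_{2r_i,r_i}$, and $(d,\sum r_i)$ is $(2,2)$ or $(4,5)$.
\item $d=3$, and either $Z$ has two components, each with ideal $(y^2)+(x,y)^3$ or $(xy)+(x,y)^3$, or $Z$ has one component, with ideal $(q)+(x^2,y)^3$, where $q$ is $y^2$, $y^2-x^4$ or $y^2-x^5$.
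\item $p=3$, $N\ge n_d$, and either $d=3$ and $\nu\le2$, or $d=6$ and $\nu\le5$.
\end{enumerate}
In all these cases $h^0(Z,d)=1$.
\end{Teo}

So for $p\ne2,3$ there are just fifteen exceptions, and none in degree greater than 4. Characteristic 2 behaves quite differently.

\begin{Teo}\label{two}
Assume $p=2$. Let $Z$ be a 2-curvilinear scheme whose components have types $(a_i,b_i)$, and put $\omega=\sum\lfloor b_i/2\rfloor$. Then $\nu=\sum\lceil a_i/2\rceil$, and for all $e\ge0$
\begin{align*}
h^0(Z,2e)&=\max\{0,\ n_{2e}-N,\ n_e-\nu\},\\
h^1(Z,2e+1)&=\max\{0,\ N-n_{2e+1},\ \omega-n_{e-1}\}.
\end{align*}
\end{Teo}

For example, if $p=2$ then $Z_{e^2+3e,\,e^2+1}$ is special in degree $2e$ for every $e\ge1$. Its invariants satisfy $N=2\ell+1-3\sqrt{N-\ell-1}$. Hence the square root in \eqref{roe}, and even its coefficient 3, cannot be improved in a statement valid in all characteristics. The one case of multiplicity two that we do not settle is that of schemes which are not 2-curvilinear when $p=2$; for them we only prove corollary \ref{range}.

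\medskip

As in \cite{Roe05}, we first specialize $Z$ to $Z_{a,b}$, and we treat large values of $a-b$ by the differential Horace method \cite{AH00,Eva07} on the blown-up plane. By theorem \ref{two}, going further requires an argument that is sensitive to the characteristic. We look at the least $b$ for which maximal rank fails and differentiate with respect to the embedding. This shows that the derivatives of an unexpected curve vanish on a large scheme in general position and, if $p\ne2$, that the curve itself contains a much larger scheme of multiplicity three. For small $a-b$ the first fact allows an induction on the degree. In the remaining range the second leaves enough room for the ordinary Horace method.

Sections \ref{sec:lemma} and \ref{sec:mono} contain the infinitesimal argument and section \ref{sec:spec} the specializations. The two theorems are proved in sections \ref{sec:hilb} and \ref{sec:two}.

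\section{An infinitesimal lemma}\label{sec:lemma}

Let $Z=\Spec A$ be a finite scheme that embeds in the plane. Let $S_d$ be the space of polynomials of degree at most $d$ in $U,V$, which we identify with ternary forms of degree $d$. A pair $(u,v)\in A^2$ determines linear maps
$$\rho_d:S_d\longrightarrow A,\qquad F\longmapsto F(u,v).$$
The pairs that define embeddings form a dense open subset of $A^2$, and $h^0(Z,d)$, $h^1(Z,d)$ are the least dimensions of $\Ker\rho_d$, $\Coker\rho_d$ over all of $A^2$.

Two elementary facts will be used constantly. First, a general embedding of $Z$ restricts to a general embedding of any fixed $Z'\subset Z$, so $h^0(Z',d)\ge h^0(Z,d)$ and $h^1(Z',d)\le h^1(Z,d)$. Second, say that $Z$ \emph{specializes} to $Z_0$ if there is a finite flat family over $\Spec k[t]$ with fibre $Z_0$ at $t=0$ and all other fibres isomorphic to $Z$, or a chain of such families. Then $h^i(Z,d)\le h^i(Z_0,d)$ by semicontinuity.

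\begin{Def}
Given $d$ and an embedding, the \emph{conductor} $\cc$ is the largest ideal of $A$ contained in $\rho_d(S_d)$. For $F\in S_d$, we denote by $\Pi(F)\subset S_{d-1}$ the span of $F_U$, $F_V$ and $dF-UF_U-VF_V$, the three partial derivatives of the form $F$.
\end{Def}

The next lemma is the tangent space computation behind Terracini's lemma (compare \cite{CC02}), written for an arbitrary finite scheme.

\begin{Lem}\label{terr}
For a general embedding and every $F\in\Ker\rho_d$, one has $\rho_{d-1}(\Pi(F))\subset\cc$.
\end{Lem}

\begin{proof}
Let $r$ be the general rank of $\rho_d$ and let $\xi\in A$. Over $k[\epsilon]/(\epsilon^2)$, the map attached to $(u+\epsilon\xi,v)$ has an invertible minor of size $r$, and all its larger minors vanish. So $F$ lifts to an element $F+\epsilon G$ of its kernel, which means that $\xi F_U(u,v)=-G(u,v)\in\rho_d(S_d)$. Hence $F_U(u,v)\in\cc$, and likewise $F_V(u,v)\in\cc$. The third derivative follows since $F(u,v)=0$.
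\end{proof}

\begin{Lem}\label{semi}
Assume that $Z$ specializes to $Z_0$ and $h^0(Z,d)=h^0(Z_0,d)=1$, and embed both schemes generally. Then $\dim\cc$ and $\dim\rho_{d-1}^{-1}(\cc)$ are no larger for $Z$ than for $Z_0$. If the curve of degree $d$ through $Z_0$ contains no line, then neither does the one through $Z$.
\end{Lem}

\begin{proof}
All schemes in a chain from $Z$ to $Z_0$ have $h^0=1$, so we may consider a single family. The triples $(t,u,v)$ with $\dim\Ker\rho_d=1$ form an open subset of an affine space, which meets $t=0$. On it the kernels and the cokernels of $\rho_d$ form vector bundles. Now $\cc$ is the kernel of the map $A\to\Hom_k(A,\Coker\rho_d)$ given by multiplication, so both dimensions are upper semicontinuous. Containing a line is a closed condition on curves.
\end{proof}

\section{Monomial schemes}\label{sec:mono}

For integers $E_0\ge\dots\ge E_{r-1}\ge0$ put
$$R_E=k[x,z]/(x^{E_0},x^{E_1}z,\dots,x^{E_{r-1}}z^{r-1},z^r),\qquad Z_E=\Spec R_E.$$
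The following reduction extends the collisions of \cite{Hir85} and \cite[section 4]{Roe05} to schemes that need not be 2-curvilinear.

\begin{Lem}\label{type}
A disjoint union of schemes $Z_{a_i,b_i}$ specializes to $Z_{\sum a_i,\sum b_i}$. If $Z$ has multiplicity at most two and type $(a,b)$, then $a\ge b$ and $Z$ specializes to $Z_{a,b}$.
\end{Lem}

\begin{proof}
The ring of the union is $k[X,z]/(f,gz,z^2)$, with $f=\prod(X-\gamma_i)^{a_i}$, $g=\prod(X-\gamma_i)^{b_i}$ and distinct $\gamma_i\in k$. Replacing $\gamma_i$ by $t\gamma_i$ gives the first family.

A general $x\in A$ separates the points of $Z$, and by the hypothesis on the multiplicity $\dim A/(x-\gamma)\le2$ for all $\gamma\in k$. So the $k[x]$-module $A/k[x]$ is cyclic. Write $k[x]=k[X]/(f)$ and $A/k[x]\cong k[X]/(g)$; then $g$ divides $f$, $\deg f=a$ and $\deg g=b$. The algebra $k[x]+tA[t]\subset A[t]$ is free over $k[t]$. Its fibres are $A$ for $t\ne0$ and $k[X,z]/(f,gz,z^2)$ for $t=0$. Now apply the first claim.
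\end{proof}

\begin{Pro}\label{first}
Let $a\ge b\ge1$ and $c=\max\{0,2b-a\}$. Assume that
$$h^1(Z_{a,b-1},d)=0<h^1(Z_{a,b},d),$$
and embed $Z_{a,b}$ generally. Then
\begin{enumerate}
\item $\cc\subset(x^b,x^cz)$ and $\dim\cc\le a-b$;
\item for every $F\in\Ker\rho_d$, the elements of $\Pi(F)$ vanish on $Z_{b,c}$;
\item if $p\ne2$, then $h^0(Z_{a,b,c},d)=h^0(Z_{a,b},d)$.
\end{enumerate}
\end{Pro}

\begin{proof}
The image of $\rho_d$ is a proper subspace which together with $x^{b-1}z$ spans $R_{a,b}$. So $x^{b-1}z\notin\cc$, and therefore $\cc\cap(z)=0$. Let $g=g_0(x)+g_1(x)z\in\cc$. Then $zg=0$, so $\ord g_0\ge b$. As $g$ is determined by $g_0$, this gives $\dim\cc\le a-b$. It also gives $x^{a-b}g\in\cc\cap(z)=0$, so $\ord g_1\ge2b-a$. This proves the first claim, and the second follows by lemma \ref{terr}.

For the third, embed $Z_{a,b,c}$ generally and lift $x,z$ to formal coordinates on the plane. If $F=\sum f_j(x)z^j\in S_d$ vanishes on $Z_{a,b}$, then $F_z=f_1+2f_2z+\cdots$ lies in $(x^b,x^cz,z^2)$ by the second claim. Thus $\ord f_2\ge c$, and $F$ vanishes on $Z_{a,b,c}$.
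\end{proof}

A forerunner of the third claim appears in \cite{CCGIO} and \cite{BC}, where a 2-square that fails to impose its last condition forces a triple point.

\section{Specializations on the blown-up plane}\label{sec:spec}

In this section $p$ is arbitrary. Fix $d$ and put
$$e=\lfloor d/2\rfloor,\qquad\beta=\lceil d^2/4\rceil,\qquad\alpha=n_d-\beta=\beta+3e+1.$$
Following \cite{Roe05}, we let the curve $z=0$ have higher and higher contact with the exceptional divisor of a blowing-up. The results up to corollary \ref{range} are essentially a degree-by-degree form of Ro\'e's. We give direct proofs because the intermediate stages are needed in proposition \ref{three}.

For $0\le m\le d$ let $W_m$ be the space of polynomials
$$H=\sum_{j=m}^dG_j(x)y^{j-m},\qquad\deg G_j\le j.$$
These are the transforms $y^{-m}F(y,xy)$ of the $F\in S_d$ with multiplicity at least $m$ at the origin. The dimension of $W_m$ is $N_m=n_d-\binom{m+1}2$. Given $\phi\in k[[x]]$, we expand $H(x,\phi+z)=\sum H_j(x)z^j$. If $m<d$ and $H=G_m+yH'$ with $H'\in W_{m+1}$, then
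\begin{equation}\label{rel}
G_m=\sum_j(-\phi)^jH_j,\qquad H_0=G_m+\phi H'_0,\qquad H_j=H'_{j-1}+\phi H'_j\quad(j\ge1).
\end{equation}

\begin{Def}
For a sequence $E=(E_0,\dots,E_{r-1})$, we denote by $P(m,s;E)$ the following assertion: there is $\phi\in x^sk[[x]]$, called a \emph{witness}, such that no nonzero $H\in W_m$ has $\ord H_j\ge E_j$ for all $j<r$.
\end{Def}

The assertion remains true if $s$ is decreased, or if entries of $E$ are increased or appended. Being a witness is an open condition on finitely many coefficients, so we shall always take $\ord\phi=s$.

\begin{Lem}\label{down}
\begin{enumerate}
\item If $a\ge b\ge0$, then $P(0,0;a,b)$ implies $h^0(Z_{a,b},d)=0$.
\item If $a-b$, $b-c$ and $c$ are all at least 2, then $P(3,1;a-3,b-2,c-1)$ implies $h^0(Z_{a,b,c},d)=0$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $\phi$ be a witness. For the first claim take $u=\phi+z$ and $v=xu$ in $R_{a,b}$.

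For the second, let $\psi$ be the inverse of $\phi$ under composition and put $\zeta=V-U\psi(U)$. Embed $Z_{a,b,c}$ by the ideal $(U^a,U^b\zeta,U^c\zeta^2,\zeta^3)\subset(U,V)^3$. If $F\in S_d$ lies in it, then $F(y,xy)=y^3H$ with $H\in W_3$. The substitution $U=y=\phi+z$, $V=xy$ turns $\zeta$ into a multiple of $yz$. So
$$H\in(y^{a-3},y^{b-2}z,y^{c-1}z^2,z^3)\subset(x^{a-3},x^{b-2}z,x^{c-1}z^2,z^3),$$
where the inclusion holds because $y\in(x,z)$ and $a-3>b-2>c-1$. Hence $H=0$.
\end{proof}

\begin{Lem}\label{plain}
Assume $m<d$, $rs>m$, and $E_j-E_{j+1}\ge s$ for $0\le j<r$, where $E_r=0$. Then $P(m+1,s;E_0-s,\dots,E_{r-1}-s)$ implies $P(m,s;E)$.
\end{Lem}

\begin{proof}
Keep the same witness, and let $H\in W_m$ have $\ord H_j\ge E_j$. By \eqref{rel}, $\ord G_m\ge rs>m$, so $G_m=0$. The other relations then give $\ord H'_j\ge E_j-s$ by induction on $j$, so $H'=0$.
\end{proof}

\begin{Lem}\label{diff}
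Assume $m=2s<d$, $b\ge s$ and $a-b\ge s+2$. Then $P(m+1,s+1;a-s-1,b-s)$ implies $P(m,s;a,b)$.
\end{Lem}

\begin{proof}
Let $x^s\theta$, with $\ord\theta=1$, be a witness of the first assertion. Put $\tau=t+\theta$ and $\phi=x^s\tau$. If $\phi$ is not a witness of the second for any $t\in k$, then there is $H\in W_m\otimes k[t]$, nonzero at $t=0$, with $H_0\in(x^a)$ and $H_1\in(x^b)$ in $k[[x,t]]$.

By \eqref{rel}, $G_m=H_0-\phi H_1+\phi^2H'_1$ is divisible by $x^{2s}$. So $G_m=g(t)x^{2s}$, and the same equality shows that $g\in(x^{a-2s},\tau)$. Modulo $\tau$, both $t$ and $x$ are uniformizing parameters, so $t^{a-2s}$ divides $g$. In particular $G_m$ vanishes at $t=0$, and $H'$ does not.

We now take orders with respect to $(x,t)$. The series $x^s\tau H'_0=H_0-G_m$ has order at least $a$, so $H'_0$ has order at least $a-s-1>b$. Then $x^s\tau H'_1=H_1-H'_0$ has order at least $b$, and its part of degree $b$ is a multiple of $x^b$. That part is also divisible by the initial form of $\tau$, which involves $t$, so it is zero. Thus $H'_1$ has order at least $b-s$. Setting $t=0$ contradicts the choice of $\theta$.
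\end{proof}

\begin{Pro}\label{horace}
If $0\le m\le2e$ and $0\le b\le\beta-\lfloor m^2/4\rfloor$, then $P(m,\lceil m/2\rceil;N_m-b,b)$ holds.
\end{Pro}

\begin{proof}
First, $P(m,m+1;N_m)$ holds for all $m\le d$: this is clear for $m=d$, and lemma \ref{plain} with $r=1$ gives the rest. This covers the case $m=d$ of the statement, where $b=0$. From now on $m<d$.

Assume that $b\le\lceil m/2\rceil$, or else that $m=2e$; in the second case $m=d-1$ and $b\le e+1$. In both cases $s=m+1-b\ge\lceil m/2\rceil$. Take a witness of $P(m+1,s;N_{m+1})$, and let $H\in W_m$ have $\ord H_0\ge N_m-b=N_{m+1}+s$ and $\ord H_1\ge b$. In the sum $G_m=\sum(-\phi)^jH_j$ the first two terms have order greater than $m$. The others have order at least $2s>m$ in the first case and vanish in the second. So $G_m=0$ and $\ord H'_0\ge N_{m+1}$, whence $H=0$.

In the remaining cases $m<2e$ and $b>s$, where now $s=\lceil m/2\rceil\le e$. Since $\binom{m+1}2=2\lfloor m^2/4\rfloor+s$, the number $a=N_m-b$ satisfies
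$$a-b\ge3e+1-s\ge s+2.$$
As $\lfloor(m+1)^2/4\rfloor=\lfloor m^2/4\rfloor+s$, we conclude by descending induction on $m$, using lemma \ref{diff} for even $m$ and lemma \ref{plain} with $r=2$ for odd $m$.
\end{proof}

\begin{Cor}\label{range}
Let $a\ge b\ge0$, with $b\le\beta$ or $a\ge\alpha$. Then neither $Z_{a,b}$ nor any scheme of multiplicity at most two and type $(a,b)$ is special in degree $d$. In particular, curvilinear schemes are never special, and no scheme of multiplicity at most two is special in degree 0 or 1.
\end{Cor}

\begin{proof}
Put $b'=\min\{b,\beta\}$. By proposition \ref{horace} and lemma \ref{down}, $Z_{n_d-b',b'}$ has $h^0=h^1=0$ in degree $d$. It contains $Z_{a,b}$ or is contained in it. Now use lemma \ref{type}.
\end{proof}

We can now deal with the schemes produced by proposition \ref{first}.

\begin{Pro}\label{three}
Assume $d\ge5$, $a+b=n_d$, $b>\beta$ and $2(a-b)>d+1$. Then $c=2b-a\ge2$ and $h^0(Z_{a,b,c},d)=0$.
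\end{Pro}

\begin{proof}
Put $j=b-\beta=\alpha-a\ge1$. Then $a-b=b-c=3e+1-2j$. The hypothesis gives $a-b\ge e+1$, so $j\le e$; if $d=5$, it gives $j=1$. Also $c=\gamma+3j$, where $\gamma=\beta-3e-1\ge\max\{-1,e^2-3e-1\}$. In particular $c\ge2$.

Let $m=3$ if $j=1$, and $m=j+3$ otherwise, so that $m\le2e$. Put $T_i=\sum_{l=1}^i\lceil l/3\rceil$, which is at most $(i+1)(i+2)/6$. We claim that
\begin{equation}\label{num}
T_m+j\le\lfloor(m+1)^2/4\rfloor,\qquad T_m-1\le\lfloor m^2/4\rfloor,\qquad T_m\le c+2.
\end{equation}
The right hand sides of the first two inequalities are $\sum_{l=1}^m\lceil l/2\rceil$ and $\sum_{l=1}^m\lfloor l/2\rfloor$. So they hold because $\lceil l/3\rceil<\lceil l/2\rceil$ for $l\ne1,2,4$, and $\lceil l/3\rceil\le\lfloor l/2\rfloor$ for $l\ne1$. The third is clear for $j=1$. For $j\ge2$ we have $T_m-3j-2\le(j-1)(j-8)/6$. This is at most $-1$ if $j\le7$, and at most $e^2-3e-1$ if $8\le j\le e$; so it is at most $\gamma$, as required.

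For $3\le i\le m$ let $P_i$ be the assertion
$$P(i,\lceil i/3\rceil;\ a-T_i,\ b+1-T_i,\ c+2-T_i).$$
Proposition \ref{horace} gives $P(m,\lceil m/2\rceil;\alpha-\lfloor(m+1)^2/4\rfloor,\beta-\lfloor m^2/4\rfloor)$, which implies $P_m$ by \eqref{num}. For $i<m$, the integer $s=\lceil(i+1)/3\rceil$ satisfies $s\le e\le a-b-1$ and $s\le c+2-T_i$. So $P_{i+1}$ implies $P_i$, by lemma \ref{plain} with $r=3$. Thus $P_3$ holds, and lemma \ref{down} applies.
\end{proof}

\section{Hilbert function of schemes of multiplicity two}\label{sec:hilb}

Throughout this section $p\ne2$. We begin with the monomial schemes.

\begin{Def}
A pair $a\ge b\ge0$ is \emph{exceptional in degree $d$} if $(d;a,b)$ is $(2;4,2)$, $(3;6,4)$ or $(4;10,5)$, or else if $p=3$, $a+b\ge n_d$, and either $d=3$ and $a\le6$, or $d=6$ and $a\le15$.
\end{Def}

\begin{Pro}\label{mono}
$Z_{a,b}$ is special in degree $d$ if and only if $(a,b)$ is exceptional in degree $d$. In that case $h^0(Z_{a,b},d)=1$, and for $d=4,6$ the curve through a general embedding contains no line.
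\end{Pro}

\begin{proof}
Let $L\in(x^2,z)$ and $Q\in(x^5,z)$ be the line and the conic through the subschemes $Z_{2,0}$ and $Z_{5,0}$ of a general embedding. By corollary \ref{range} no line contains $Z_{3,0}$, so $Q$ is irreducible. If $(a,b)$ is exceptional in degree $2$, $3$, $4$ or $6$, then $Z_{a,b}$ has length at least $n_d$ and lies on $L^2$, $L^3$, $Q^2$ or $Q^3$ respectively, so it is special. It contains $Z_{a,n_d-1-a}$, whose pair is not exceptional. Hence everything follows once we show that the other pairs are not special. We do this by induction on $d$, the cases $d\le1$ being known.

Suppose that some non-exceptional pair with $a+b\le n_d$ has $h^1(Z_{a,b},d)>0$. Choose one with $b$ least, and then $a$ greatest. Then $b>\beta$ by corollary \ref{range}, and proposition \ref{first} applies. Moreover either $a+b=n_d$, or $(a+1,b)$ is exceptional, in which case $(d;a,b)$ is one of
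\begin{equation}\label{short}
(2;3,2),\quad(3;5,4),\quad(6;14,13),\quad(4;9,5).
\end{equation}

\emph{Case 1: $3b-a\ge n_{d-1}$.} This includes the first three triples in \eqref{short}, but not the last. We have $b+c\ge n_{d-1}$, and we check that $(b,c)$ is not exceptional in degree $d-1$. For $d=3$ or $5$ this would force $(a,b)=(6,4)$ or $(15,10)$, which are excluded. For $d=4$ or $7$ we have $4b\ge n_d+n_{d-1}$, so $b\ge7$ or $b\ge16$ respectively.

By induction $h^0(Z_{b,c},d-1)=0$, so $\Pi(F)=0$ for all $F\in\Ker\rho_d$. This kernel is not zero. Hence $p>0$, $d=pf$, and every such $F$ is the $p$th power of an element of $S_f$ that vanishes on $Z_{\lceil a/p\rceil,0}$. It follows that
$$1+n_d-a-b\le h^0(Z_{a,b},d)\le n_f-\lceil a/p\rceil.$$
As $p$ is odd, the triples in \eqref{short} are ruled out. So $n_d=a+b\le2a\le2p(n_f-1)=d(f+3)$, which gives $(p-2)f<3$. Thus $p=3$, $f\le2$ and $a\le3(n_f-1)$. This says that $(a,b)$ is exceptional, a contradiction.

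\emph{Case 2: $3b-a<n_{d-1}$.} If $d\ge5$, then $a+b=n_d$ and $2(a-b)>d+1$. Propositions \ref{first} and \ref{three} give $h^0(Z_{a,b},d)=0$, a contradiction. If $d\le4$, then $d=4$ and $(a,b)$ is $(9,5)$ or $(9,6)$. For $(9,5)$ we have $c=1$, so by proposition \ref{first} every quartic through $Z_{9,5}$ has a triple point; but $Q^2$ has none. For $(9,6)$ we have $h^1(Z_{9,5},4)=0$, so $Q^2$ is the only quartic through $Z_{9,5}$. As $Q$ is smooth and does not contain $Z_{6,0}$, we have $Q=gx^5+g'z$ with $g,g'$ units. So $Q^2=2gg'x^5z\ne0$ in $R_{9,6}$, and $h^0(Z_{9,6},4)=0$, again a contradiction.

It remains to consider non-exceptional pairs with $a+b>n_d$, and by corollary \ref{range} we may assume $a<n_d$. Then $Z_{a,b}\supset Z_{a,n_d-a}$, and we are done unless $(a,n_d-a)$ is exceptional. Since $(a,b)$ is not, $(a,n_d-a)$ must then be $(4,2)$, $(10,5)$, or $(6,4)$ with $p\ne3$. Accordingly $Z_{a,b}$ contains $Z_{3,3}$, $Z_{9,6}$ or $Z_{5,5}$, which lies on no curve of degree $d$.
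\end{proof}

Together with lemma \ref{type}, this proves theorem \ref{main} except for schemes of exceptional type. To decide which of these are special, we first identify the curve.

\begin{Lem}\label{power}
Let $Z$ have multiplicity at most two and be special in degree $d$. Then its type is exceptional and $h^0(Z,d)=1$. The curve $F$ through a general embedding is a multiple of a line if $d=2,3$, and a multiple of an irreducible conic if $d=4,6$.
\end{Lem}

\begin{proof}
Let $(a,b)$ be the type. The first claim follows from lemma \ref{type} and proposition \ref{mono}. So lemma \ref{semi} applies with $Z_0=Z_{a,b}$; in particular $F$ contains no line if $d=4,6$. Put $b'=n_d-a\le b$. The pair $(a,b')$ is exceptional, so it satisfies the hypotheses of proposition \ref{first}.

If $d=4$, then $b'=b$ and we get $\dim\cc\le5$ for $Z$. By lemma \ref{terr} the cubics in $\Pi(F)$ vanish on a scheme of length at least 10, so they have a common component by B\'ezout's theorem. By Euler's formula it is a multiple component of $F$. Hence $F$ is the square of an irreducible conic.

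In the other cases $(a,b')$ is $(4,2)$, $(6,4)$, $(5,5)$, $(15,13)$ or $(14,14)$. The conductor of $Z_{a,b}$ maps into that of $Z_{a,b'}$, so lemmas \ref{terr} and \ref{semi} and proposition \ref{first} give
$$\dim\Pi(F)\le h^0(Z_{b',2b'-a},d-1).$$
By proposition \ref{mono} the right hand side is $1,1,0,0,0$ respectively. If $d=6$, then $p=3$ and $F$ is a cube. If $d=2,3$, then two partial derivatives of $F$ vanish after a linear change of variables, so $F$ is a power of a linear form.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
In each listed case $N\ge n_d$, and there is an ideal $J\subset A$ of one of two kinds. For $d=2,3$ it has colength at most 2, and $g^d=0$ for all $g\in J$. For $d=4,6$ it has colength at most 5, and $g^{d/2}=0$ for all $g\in J$. (Take $J$ to be locally $(x^{r_i},y)$ in the first case, $(x,y)$ or $(x^2,y)$ in the second, and $\{g\mid g^3=0\}$ in the third.) So $Z$ lies on a multiple line or conic of degree $d$, and it is special.

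Conversely, let $Z$ be special in degree $d$, and apply lemma \ref{power}.

\emph{Assume $p=3$ and $d=3$ or $6$.} Then $N\ge n_d$ and $F=G^3$. The curve $G$ contains the subscheme $Z'$ with ideal $\{g\mid g^3=0\}$, which has length $\nu$. If $d=3$, then $\nu\le2$, because $Z'$ is not special in degree 1. If $d=6$, then $Z'$ lies on an irreducible conic, so it is not special in degree 2 by lemma \ref{power}, and $\nu\le5$.

\emph{Assume $d=2$, or $d=3\ne p$.} Then $N=n_d$. The pairs $(u,v)$ such that $L(u,v)^d=0$ for some nonzero $L\in S_1$ form a closed dense subset of $A^2$, so every pair has this property. In particular $Z$ has at most two points.

If it has two, let $J$ be the nilradical. Taking $u$ that separates the points and any $v\in J$, we get $v^d=0$.

If it has one, write $A=k[[x,y]]/I$, with maximal ideal $\M$. As $Z$ is not curvilinear, $I\subset(x,y)^2$; let $q\in I$ have order two. The cone $\Gamma=\{g\in\M\mid g^d=0\}$ meets every two-dimensional subspace of $\M$ nontrivially, so it has codimension at most one. If the linear part of $g\in\M$ is nonzero and does not divide the initial form of $q$, then $\dim A/(g^d)\le2d<N$, so $g\notin\Gamma$. Therefore $\Gamma$ lies in the union of at most two hyperplanes containing $\M^2$, and must contain one of them. In suitable coordinates this hyperplane is the ideal $J=(x^2,y)$.

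In both situations $J^d=0$, by polarization, since $d!$ is invertible. For $d=2$, comparing lengths shows that $Z$ is a pair of double points or $Z_{4,2}$. For $d=3$ and two points, each local ring is a proper quotient of $k[[x,y]]/(x,y)^3$. Both must have length 5, so each is defined by one quadratic form, as claimed.

For $d=3$ and one point, give $x,y$ the weights $1,2$. The ideal $I$ has colength 10 and contains $(x^2,y)^3$, which has colength 12 and consists of the series of weighted order at least 6. If $q$ had weighted order less than 4, then $q,xq,x^2q$ would be independent modulo $(x^2,y)^3$. So it has weighted order 4, and $I=(q)+(x^2,y)^3$. By Weierstrass preparation and completing the square we may assume $q=y^2-g(x)$ with $\ord g\ge4$. If $\ord g\ge6$ we may drop $g$. Otherwise, multiplying $y$ by a unit makes $g$ equal to $x^4$ or $x^5$.

\emph{Assume $d=4$.} The types $(a_i,b_i)$ of the local rings $A_i$ add up to $(10,5)$. Take a general embedding and write $F=Q^2$. The singular scheme of $F$ is the smooth conic $Q$, so $Z\cap Q$ has length at least 10 by the proof of lemma \ref{power}. Let $z\in A_i$ be the image of $Q$, and $x$ a transverse coordinate. Then $z^2=0$, and $k[x]$, which has dimension at most $a_i$, maps onto $A_i/(z)$. Summing over $i$, we see that each of these maps is bijective and $\dim k[x]=a_i$. Hence $A_i=k[x]\oplus zk[x]\cong R_{a_i,b_i}$.

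Fix these isomorphisms and take a new general embedding, with smooth conic $Q'$. Write the image of $Q'$ in $R_{a_i,b_i}$ as $g_i(x)+g'_i(x)z$, and let $r_i=\min\{a_i,\ord g_i\}$. Its square is zero, so $2r_i\ge a_i$ and $g_ig'_iz=0$. As $Q'$ contains the union of the $Z_{r_i,0}$, corollary \ref{range} gives $\sum r_i\le5$. So $a_i=2r_i$ for all $i$.

Suppose that $b_i>r_i$ for some $i$. If $r_i\ge2$, then $g'_i$ is a unit because $Q'$ is smooth, and $g_ig'_iz\ne0$. If $r_i=1$, then $(x+z)^2\ne0$, against $a_i=2$. So $b_i\le r_i$ for all $i$, and equality holds because both sides add up to 5.
\end{proof}

\section{Characteristic two}\label{sec:two}

Assume now $p=2$. Every $F\in S_d$ can be written uniquely as
\begin{equation}\label{frob}
F=G_0^2+UG_1^2+VG_2^2+UVG_3^2,
\end{equation}
where the degrees of $G_0,\dots,G_3$ are bounded by $e,e-1,e-1,e-1$ if $d=2e$, and by $e,e,e,e-1$ if $d=2e+1$.

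\begin{Lem}\label{split}
Let $Y=\coprod Z_{2r_i,2r_i}$ be generally embedded, and let $w=\sum r_i$. Then $\O_Y$ is free with basis $1,u,v,uv$ over its subring of squares $B=\prod B_i$, where $B_i=k[x^2]/(x^{2r_i})$. For each $f$, the semilinear map $S_f\to B$, $G\mapsto G(u,v)^2$, has rank $\min\{n_f,w\}$. By \eqref{frob}, $\rho_d$ is the direct sum of four such maps.
\end{Lem}

\begin{proof}
At each point of $Y$, the elements $1,u,v,uv$ form a basis of $k[x,z]/(x^2,z^2)$. So they generate $\O_Y$ over $B$, and they do so freely since $\dim\O_Y=4\dim B$. Squaring induces a bijection from the ring of the curvilinear scheme $\coprod Z_{r_i,0}$ onto $B$, so the rank is given by corollary \ref{range}.
\end{proof}

\begin{proof}[Proof of theorem \ref{two}]
The local ring $A_i$ is generated by a general element $x$ of its maximal ideal and an element $z$ with $z^2=0$. Its squares form the ring $k[x^2]$, of dimension $\lceil a_i/2\rceil$. This gives the value of $\nu$, and squares of elements of $S_e$ show that $h^0(Z,2e)\ge n_e-\nu$.

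As a $k[x]$-module $A_i$ has two generators, so it is a sum of cyclic modules of lengths $a_i$ and $b_i$. For $r=\lfloor b_i/2\rfloor$, the quotient $A_i/(x^{2r})$ therefore has length $4r$ and equals $R_{2r,2r}$. Lemma \ref{split} then gives $h^1(Z,2e+1)\ge\omega-n_{e-1}$. So the stated values are lower bounds.

To prove that they are upper bounds we may, by lemma \ref{type}, replace $Z$ by $\coprod Z_{a_i,b_i}$. We may also assume that this scheme is special in degree $d$, so $d\ge2$. The plan is to compare it with a scheme $Y$ as in lemma \ref{split}.

Choose an even $M>\max a_i$, let $R=\prod R_i$ with $R_i=R_{M,M}$, and embed $\Spec R\supset Z$ generally. Let $K\ne0$ be the space of $F\in S_d$ that vanish on $Z$. Let $\Sigma\subsetneq R$ be the sum of the ideal of $Z$ and the image of $S_d$, so that $h^1(Z,d)=\dim R/\Sigma$. The derivations $\partial_x,\partial_z$ are defined on $R_i$. By lemma \ref{terr} and the chain rule, $\Sigma$ contains $(\partial_xF)R_i$ and $(\partial_zF)R_i$ for all $F\in K$.

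Let $c_i\le a_i$ be the least integer with $x^{c_i}R_i\subset\Sigma$. If $F\in K$ has image $f_0(x)+f_1(x)z$ in $R_i$, then $\ord f_0\ge a_i$ and $f_1R_i\subset\Sigma$. So $F\in x^{c_i}R_i$. Suppose that $c_i$ is odd and $F\equiv x^{c_i}(\lambda+\mu z)$ modulo $x^{c_i+1}$, with $\lambda,\mu\in k$. Then
$$\partial_xF\equiv x^{c_i-1}(\lambda+\mu z)\pmod{x^{c_i}}.$$
So $\lambda=0$ by the minimality of $c_i$, and $x^{c_i-1}z\in\Sigma$ if $\mu\ne0$. Call $i$ \emph{bad} if $c_i$ is odd and $\mu\ne0$ for some $F\in K$. Put $r_i=(c_i-1)/2$ for bad $i$, and $r_i=\lceil c_i/2\rceil$ otherwise. Let $Y$ and $w$ be as in lemma \ref{split}, and let $s$ be the number of bad indices.

Define $Y\subset Y'\subset Y''$ by enlarging each bad component of $Y$ to $Z_{2r_i+1,2r_i}$ and to $Z_{2r_i+2,2r_i+1}$ respectively. We have shown that $K$ vanishes on $Y''$ and that $\Sigma$ contains the ideal of $Y'$. Hence $Y'$ and $Y''$ are both special in degree $d$. They specialize to $Z_{2w+s,2w}$ and $Z_{2w+2s,2w+s}$, so corollary \ref{range} gives
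\begin{equation}\label{squeeze}
2w>\beta,\qquad2w+2s<\alpha.
\end{equation}

\emph{Let $d=2e$.} Then $\alpha=2n_e-1$, so $w+s<n_e$. Hence $S_e$ maps onto the ring of the curvilinear scheme obtained from $\coprod Z_{r_i,0}$ by lengthening each bad component by one. Taking squares, we see that the image of $S_d$ in $\O_{Y'}$ contains the elements $x^{2r_i}$ of the bad components, and these span the kernel of $\O_{Y'}\to\O_Y$. As $S_d$ does not map onto $\O_{Y'}$, it does not map onto $\O_Y$ either. By lemma \ref{split}, $w>n_{e-1}$. Every $F\in K$ vanishes on $Y$, so it has $G_1=G_2=G_3=0$. Thus $K$ consists of the squares of the elements of $S_e$ that vanish on $\coprod Z_{\lceil a_i/2\rceil,0}$, and $\dim K=n_e-\nu$.

\emph{Let $d=2e+1$.} Then $\beta=2n_{e-1}+1$, so $w>n_{e-1}$ by \eqref{squeeze}, and every $F\in K$ has $G_3=0$. At a bad index, lemma \ref{split} then gives
$$F\equiv x^{2r_i}(\gamma_0+\gamma_1u+\gamma_2v)\pmod{x^{2r_i+2}},\qquad\gamma_j\in k.$$
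Since $F$ vanishes on $Y''$, the factor in parentheses lies in $(x,z)^2$, so all $\gamma_j$ are zero. This contradicts the definition of a bad index. Thus $s=0$, and $\Sigma$ contains the ideal of $Y$.

As $K\ne0$, lemma \ref{split} gives $w<n_e$. So the image $\bar\Sigma$ of $\Sigma$ in $\O_Y$ contains $B+Bu+Bv$. It also contains $x^{2\lfloor b_i/2\rfloor}xzB_i$, which comes from the ideal of $Z$. The coefficient of $uv$ in $xz$ is a unit of $B_i$, because modulo $x^2$ the element $xz$ is not a linear combination of $1,u,v$. Hence $\bar\Sigma$ contains $x^{2\lfloor b_i/2\rfloor}B_i\,uv$. Finally, it contains $G(u,v)^2uv$ for all $G\in S_{e-1}$. It follows that
$$h^1(Z,d)=\dim\O_Y/\bar\Sigma\le h^1(X,e-1),\qquad X=\coprod Z_{\min\{r_i,\lfloor b_i/2\rfloor\},\,0}.$$
The scheme $X$ is curvilinear of length at most $\omega$, so the right hand side is at most $\max\{0,\omega-n_{e-1}\}$.
\end{proof}

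\end{document}
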